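\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}{Question}

\newcommand{\VR}{\mathcal{VR}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}

\title[Vietoris--Rips complexes of hypercube graphs at large scales]{Connectivity and homology of Vietoris--Rips complexes of hypercube graphs at large scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E45, 55N31, 55N91, 55U10, 94B75}
\keywords{Vietoris--Rips complexes, hypercube graphs, connectivity, linear codes}

\begin{document}

\begin{abstract}
Let $0\le r<n$, and let $\Delta$ be the number of vertices of the hypercube graph $Q_n$ at distance more than $r$ from a given vertex. We prove that, uniformly in $r$,
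$$\frac{2^{n-1}}{\Delta}\ \le\ \operatorname{conn}\VR(Q_n;r)+2\ \le\ \frac{2^n}{\Delta^{1-o(1)}}.$$
The lower bound is due to Bendersky and Grbi\'c, and the matching upper bound is new. For $r=\lfloor\alpha n\rfloor$ with $1/2<\alpha<1$, the connectivity is therefore $2^{(1-h(\alpha)+o(1))n}$, where $h$ is the binary entropy function. We also find homology in a dimension $2^{(\beta+o(1))n}$ for every $\beta\in[1-h(\alpha),\alpha]$. When $n-r$ is fixed we obtain the connectivity up to a constant factor, and for $n=r+2=2^k-2$ we obtain it exactly.
\end{abstract}
\maketitle

\section{Introduction}

Given a metric space $X$ and a scale $r\ge0$, the Vietoris--Rips complex $\VR(X;r)$ has as its simplices the finite subsets of $X$ of diameter at most $r$. These complexes underlie persistent homology, but their topology at large scales is understood for very few spaces. A basic test case is the hypercube graph $Q_n$, which we identify with $\F_2^n$ under the Hamming distance. In this paper we locate, on the exponential scale, the dimensions in which $\VR(Q_n;r)$ has homology.

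Adamaszek and Adams \cite{AA22} showed that $\VR(Q_n;2)$ is a wedge of $3$-spheres. For $n\ge5$, Shukla \cite{Shu22} proved that the reduced homology of $\VR(Q_n;3)$ lies in dimensions $4$ and $7$, and Feng \cite{Fen23} proved that this complex is a wedge of spheres. Feng also singled out the problem of identifying the dimensions that occur for $4\le r\le n-2$. The highest of them is now known within a factor of two. Adams and Virk \cite{AV23} found homology in dimension $2^r-1$, and Selvaraja \cite{Sel26}, using a set-pair theorem of Gao and Zhao, showed that there is none above $2^{r+1}-5$.

Much less was known about the lowest dimension. For a complex $K$, let $\eta(K)$ be the largest integer $k$ such that $K$ is $(k-2)$-connected, so that $\eta(S^d)=d+1$. Put
$$\eta(n,r)=\eta(\VR(Q_n;r)),\qquad \Delta=\Delta(n,r)=\sum_{i>r}\binom ni .$$
Bendersky and Grbi\'c \cite{BG23} used total domination to prove, for $r<n$, that
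\begin{equation}\label{BG}
\eta(n,r)\ge 2^{n-1}/\Delta ;
\end{equation}
see \cite{BEG26} for a spectral refinement. Briggs, Feng and Wells \cite{BFW24} showed that $\eta(n,r)\le 2r$ when $n\ge2r-1$ and there is a Hadamard matrix of order $2r$. For $r=\lfloor\alpha n\rfloor$ with $1/2<\alpha<1$, however, the only general upper bound that we know of in the literature is $\eta(n,r)\le2^r$. This left the growth exponent of the connectivity anywhere between $1-h(\alpha)$ and $\alpha$, where $h(x)=-x\log x-(1-x)\log(1-x)$.

We close this gap. In Theorem~\ref{main} we prove that, uniformly in $r<n$,
$$2^{n-1}/\Delta\ \le\ \eta(n,r)\ \le\ 2^n/\Delta^{1-o(1)},$$
and that every exponent between the lowest and the highest is attained. Together with \cite{Sel26}, this gives a complete answer on the exponential scale (Corollary~\ref{phase}): for $1/2\le\alpha<1$, the complexes $\VR(Q_n;\lfloor\alpha n\rfloor)$ have homology in dimensions $2^{(\beta+o(1))n}$ if and only if
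$$1-h(\alpha)\le\beta\le\alpha .$$
Near the diameter we obtain more. For fixed $t\ge1$, the number $\eta(n,n-t-1)$ has order $2^n/n^t$ (Theorem~\ref{fixed}). For $n=2^k-2$, the connectivity of $\VR(Q_n;n-2)$ is exactly $2^{n-k}-2$ (Theorem~\ref{codim2}). The case $n=6$ was previously known by computer \cite{BFW24}.

The homology classes in \cite{AV23,BFW24} come from completing a facet to a cross-polytope. We use a group action instead: every facet that is a linear code forces homology, in a dimension controlled by its size. The main work is then to construct such facets of size close to $2^n/\Delta$.

Throughout, $|x|$ is the weight of a word $x$, and $\one$ is the all-ones word of the appropriate length. We write $\log$ for the logarithm to base $2$, and (co)homology has coefficients in $\F_2$.

\medskip

Section~\ref{tools} contains two topological lemmas, and Section~\ref{facets} applies them to linear codes. Section~\ref{near} treats the scales with $n-r$ fixed. In Section~\ref{codes} we construct the codes needed when $r$ is proportional to $n$, using two lemmas on random subspaces that are proved in Appendix~\ref{app}. The main theorem is proved in Section~\ref{mainsec}, and Section~\ref{questions} lists some open questions.

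\section{Star clusters and group actions}\label{tools}

\textbf{Star clusters.} All complexes are finite. The star cluster of a simplex $Y$ in $K$ is $\mathrm{SC}_K(Y)=\bigcup_{y\in Y}\mathrm{st}_K(y)$. Barmak \cite{Bar13} proved that it is contractible when $K$ is a clique complex. This gives a short proof of the following form of a known domination bound \cite{AH00,Mes03}.

\begin{lemma}\label{star}
Let $Y$ be a simplex of a clique complex $K$, and let $\nu\ge1$. Suppose that each vertex outside $Y$ is non-adjacent to at most $\nu$ vertices of $Y$. Then $\eta(K)\ge|Y|/\nu$.
\end{lemma}

\begin{proof}
Let $k=\lceil|Y|/\nu\rceil-1$. Since $k\nu<|Y|$, every simplex with at most $k$ vertices lies in the star of some $y\in Y$. So the $(k-1)$-skeleton of $K$ lies in the contractible complex $\mathrm{SC}_K(Y)$. By cellular approximation, $K$ is $(k-1)$-connected.
\end{proof}

\textbf{Group actions.} For a group $A$ acting on $K$, let $H_A^*$ denote Borel cohomology \cite{AP93}. If $y$ is a fixed point, there is a natural spectral sequence
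$$E_2^{i,j}=H^i(A;\widetilde H^j(K))\ \Longrightarrow\ H_A^{i+j}(K,y).$$
If $A$ is an elementary abelian $2$-group, then $H^*(BA)$ is a polynomial ring, and the nontrivial characters of $A$ are its nonzero linear forms. The next proof is an Euler class argument of the kind used in Borsuk--Ulam theory \cite{FH88}.

\begin{lemma}\label{euler}
Let an elementary abelian $2$-group $A$ act simplicially on $K$, and let $\sigma$ be a facet on whose vertices $A$ acts simply transitively. Let $L$ be an invariant subcomplex containing $\sigma$ and a fixed point $y\notin\sigma$. If $\widetilde H^j(L)=0$ for all $j<k$, then $\widetilde H^j(K)\ne0$ for some $j$ with $k\le j\le|A|-1$.
\end{lemma}

\begin{proof}
Put $d=|A|-1$, and let $V$ be the sum of the $d$ nontrivial real characters of $A$. The interior of $\sigma$ is open in $K$. It is equivariantly homeomorphic to $V$, with the barycenter $x$ corresponding to $0$. Collapsing its complement gives an equivariant map $(K,y)\to(S^V,\infty)$ to the one-point compactification of $V$.

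Let $u\in H^d_A(K,y)$ be the pullback of the Thom class. Its restriction to $H^d_A(\{x,y\},y)=H^d(BA)$ is the mod $2$ Euler class of $V$. This is the product of all nonzero linear forms, so it is nonzero. Hence $u$ has nonzero image in $H_A^d(L,y)$.

Suppose that $\widetilde H^j(K)=0$ for $k\le j\le d$. Then $u$ has filtration at least $d-k+1$ in the spectral sequence for $K$, and so its image has filtration at least $d-k+1$ in the one for $L$. But $E_2^{i,d-i}=0$ for $L$ whenever $i\ge d-k+1$. So the image is zero, a contradiction.
\end{proof}

\section{Facets of $\VR(Q_n;r)$ from linear codes}\label{facets}

Let $0\le r\le n$. An \emph{$r$-anticode} is a linear subspace $A\subseteq Q_n$ all of whose words have weight at most $r$. It is \emph{maximal} if no larger $r$-anticode contains it. We write $\omega(A)$ for the number of its words of weight exactly $r$. For example, $\{0\}$ is a maximal $0$-anticode and $Q_n$ is a maximal $n$-anticode, and both have $\omega=1$.

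Part ii) of the next lemma is the linear case of the product construction for rigid facets in \cite{BFW24}.

\begin{lemma}\label{product}
\begin{itemize}
\item[i)] A maximal $r$-anticode $A$ is a facet of $\VR(Q_n;r)$, and $\omega(A)\ge1$.
\item[ii)] If $A_i\subseteq Q_{n_i}$ is a maximal $r_i$-anticode for $i=1,2$, then $A_1\times A_2$ is a maximal $(r_1+r_2)$-anticode, and $\omega(A_1\times A_2)=\omega(A_1)\omega(A_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
An $r$-anticode $A$ is a simplex. It is maximal exactly when every coset $x+A\ne A$ contains a word of weight greater than $r$, that is, exactly when it is a facet. If $A=Q_n$, then $r=n$ and $\omega(A)=1$. Otherwise some unit vector $e$ is not in $A$. Then $e+A$ contains a word of weight greater than $r$, so $A$ contains a word of weight $r$.

For ii), note that every coset of $A_i$ contains a word of weight at least $r_i$, and every nontrivial coset contains one of weight greater than $r_i$. Hence $A_1\times A_2$ is maximal. The formula for $\omega$ is immediate.
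\end{proof}

\begin{prop}\label{homology}
Let $r<n$, and let $A\subseteq Q_n$ be a maximal $r$-anticode. Then $\widetilde H_k(\VR(Q_n;r))\ne0$ for some $k$ with
$$|A|/\omega(A)\le k+1\le|A|.$$
In particular, $\eta(n,r)\le|A|$.
\end{prop}

\begin{proof}
The group $A$ acts on $\VR(Q_n;r)$ by translation, and it acts simply transitively on the facet $A$. Choose a unit vector $e\notin A$, and let $L$ be the full subcomplex on $A\cup(e+A)$. The coset $e+A$ is a simplex, and its barycenter is a fixed point. It contains at most $\omega(A)$ words of weight greater than $r$. So each of its vertices is non-adjacent to at most $\omega(A)$ vertices of $A$. Lemma~\ref{star} gives $\eta(L)\ge|A|/\omega(A)$, and Lemma~\ref{euler} finishes the proof.
\end{proof}

To bound the size of a maximal anticode we use complements. Put $t=n-r-1$, and call a coset of a subspace \emph{deep} if it contains no word of weight at most $t$. Since $|\one+x|=n-|x|$, we have the following.
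\begin{itemize}
\item[$(\ast)$] A subspace $A_0$ is an $r$-anticode if and only if $\one+A_0$ is deep. If $A\supseteq A_0$ is an $r$-anticode, then $\one+x+A_0$ is deep for every $x\in A$.
\end{itemize}
So it suffices to find a small code with few deep cosets, one of which contains $\one$.

\section{Connectivity of $\VR(Q_n;r)$ for $n-r$ fixed}\label{near}

We begin with $r=n-2$, where a shortened Hamming code suffices.

\begin{theorem}\label{codim2}
For $n\ge2$,
$$\bigl(1-O(n^{-1/2})\bigr)\frac{2^n}{n}\le\eta(n,n-2)\le2^{\,n-\lfloor\log(n+2)\rfloor}.$$
The upper bound is an equality when $n+2$ is a power of $2$.
\end{theorem}

\begin{proof}
Fix $k\ge2$ and a nonzero $g\in\F_2^k$. Suppose that $\Phi$ is a $k\times n$ matrix of rank $k$ whose columns $c_1,\dots,c_n$ differ from $g$ and have sum $g$. The words of weight greater than $n-2$ have the images
\begin{equation}\label{list}
g,\ g+c_1,\ \dots,\ g+c_n .
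\end{equation}
These are nonzero, so $A=\ker\Phi$ is an $(n-2)$-anticode. The number of vertices of $A$ that are non-adjacent to a vertex $x\notin A$ equals the number of occurrences of $\Phi x$ in \eqref{list}.

First let $k=\lfloor\log(n+2)\rfloor$. Take as columns the $2^k-2$ vectors outside $\{0,g\}$, followed by zeros. Their sum is $g$. Every nonzero vector occurs in \eqref{list}, so $A$ is maximal and $\eta(n,n-2)\le2^{n-k}$. If $n=2^k-2$, each nonzero vector occurs once, and Lemma~\ref{star} gives equality.

For the general lower bound, let $n$ be large and $\sqrt n\le2^k<2\sqrt n$. Let the first $n-2$ columns run cyclically through the vectors outside $\{0,g\}$. Choose the last two, both different from $g$, to make the sum $g$. Now Lemma~\ref{star} applies with $|Y|=2^{n-k}$ and $\nu=n/(2^k-2)+4$.
\end{proof}

For larger $t$ we place Hamming codes along the columns of a Reed--Solomon parity-check matrix, a familiar device for covering codes \cite{CHLL97}. We then delete a few columns to create a deep coset.

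\begin{theorem}\label{fixed}
Fix $t\ge1$. For large $n$, there is a maximal $(n-t-1)$-anticode in $Q_n$ of size $O_t(2^n/n^t)$. Consequently $\eta(n,n-t-1)=\Theta_t(2^n/n^t)$.
\end{theorem}

\begin{proof}
Put $\ell=t^2$, and let $q$ be the largest power of $2$ with $\ell q+2t\le n$. Fix $\Lambda\subseteq\F_q$ of size $\ell$. For $a\in\Lambda$, let $u_a=(1,a,\dots,a^{t-1})\in\F_q^t$. Any $t$ of these vectors form a basis. For a $t$-subset $I\subseteq\Lambda$ and $x\in\F_q^t$, write $x=\sum_{a\in I}x_{I,a}u_a$.

We claim that each $x\ne0$ has $x_{I,a}\ne0$ for all $a\in I$, for some $I$. Suppose that $x$ is not in the span of a given set of at most $t-2$ of the $u_a$. Then at most one further $u_a$ brings $x$ into the span, because any $t$ of the vectors are independent. So $x$ lies in the span of a random $(t-1)$-subset with probability at most $(t-1)/(\ell-t+2)<1/t$. A union bound over the $(t-1)$-subsets of a random $I$ proves the claim.

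For large $q$, we can choose $g\in\F_q^t$ with $g_{I,a}\ne0$ for all $I$ and $a\in I$. Let $Z\subseteq\F_q$ be the set of these coefficients, so $|Z|\le t\binom\ell t$. List the vectors $\xi u_a$ with $a\in\Lambda$ and $\xi\in\F_q\setminus Z$. When $q>2|Z|$, every vector is a sum of at most $2t$ listed vectors. We may therefore append at most $2t$ repetitions, and then zeros, to get a list of $n$ vectors with sum $g$. These are the columns of a surjective $\F_2$-linear map $\Phi\colon Q_n\to\F_q^t$ with $\Phi\one=g$. Let $A_0=\ker\Phi$.

Suppose that $g$ is a sum of at most $t$ columns. These lie on lines $\F_qu_a$ with $a$ in some $t$-set $I$. As all $g_{I,a}$ are nonzero, each of these lines is used exactly once, with the coefficient $g_{I,a}\in Z$. This is impossible, so $\one+A_0$ is deep.

If $\Phi^{-1}(x)$ is deep, then for every $I$ there is $a(I)\in I$ with $x_{I,a(I)}\in Z$. By the claim, the linear functionals $y\mapsto y_{I,a(I)}$ have no common nonzero root, so their values determine $x$. Hence there are at most $(t|Z|)^{\binom\ell t}=O_t(1)$ deep cosets. By $(\ast)$, any maximal $(n-t-1)$-anticode containing $A_0$ has size $O_t(2^n/q^t)=O_t(2^n/n^t)$. The last assertion follows from Proposition~\ref{homology} and \eqref{BG}.
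\end{proof}

\section{Small maximal anticodes at proportional scales}\label{codes}

Fix $\delta\in(0,1/2)$ and $\varepsilon\in(0,1/2)$. We construct maximal anticodes with $n-r$ close to $\delta n$ and rate close to $1-h(\delta)$. A random code does not obviously do this, since in such a code the coset of $\one$ behaves like every other coset. In the first subsection we build one finite code in which this coset has a tiny but strict deficit of light words. In the second we amplify the deficit by taking a large power, and pass to a random subcode.

\subsection{A code in which the coset of $\one$ is the least likely}

For a binary $M\times B$ matrix $\Phi$, a vector $z\in\F_2^M$ and $\theta>0$, put
$$W_z(\theta)=\sum_{\Phi e=z}\theta^{|e|-\delta B},\qquad E(z)=\inf_{\theta>0}\log W_z(\theta).$$
Write $\theta(p)=p/(1-p)$. Let $P_p(z)$ be the probability that $\Phi e=z$ when the entries of $e$ are independent and equal to $1$ with probability $p$. Then
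\begin{equation}\label{WP}
W_z(\theta)=\theta^{-\delta B}(1+\theta)^BP_p(z)\qquad\text{for }\theta=\theta(p).
\end{equation}
For $p=\delta$, the factor in front of $P_p(z)$ is $2^{h(\delta)B}$.

\begin{prop}\label{block}
There is an $M\times B$ matrix $\Phi$ of rank $M$, with $\Phi\one=\one$, $B\ge1/\varepsilon$ and $M\ge(h(\delta)-\varepsilon)B$, such that:
\begin{itemize}
\item[i)] each $W_z$ attains its minimum at some $\theta_z>0$, and $\theta_{\one}<1$;
\item[ii)] $E(z)>E(\one)$ for every $z\ne\one$;
\item[iii)] $W_{\one}(\theta(\delta))\le2^{\varepsilon B}$.
\end{itemize}
\end{prop}

The matrix will be a low-density parity-check matrix \cite{Gal62} whose rows have odd weight. We arrange that the single rows give the leading nonconstant terms in the Fourier expansion of $P_p$. All of these terms are negative at $z=\one$.

\begin{proof}
Choose $0<p_0<p_-<\delta<p_+<1/2$ close to $\delta$, and numbers $R>0$ and $\rho_*<1$, such that
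$$h(\delta)-\varepsilon<R<h(p_0),\qquad 1-2p_-<\rho_*,\qquad\rho_*^4<(1-2p_+)^3 .$$
Let $b$ be a large integer; all asymptotic notation in this proof refers to $b\to\infty$. Put
$$m=\lfloor Rb\rfloor,\quad N=b^3,\quad M=Nm,\quad B=Nb+N,\quad\gamma=(1-2p_+)^{3b}.$$
Then $M/B\to R$.

We choose the following matrices independently, for $1\le i\le N$. Let $\Phi_i$ be uniform among the $m\times b$ matrices with all rows of odd weight. Let $G_i$ be an $m\times N$ matrix in which each row is a sum of $2b$ independent uniformly random unit vectors. Let $G$ be the $M\times N$ matrix obtained by stacking the $G_i$, and define
$$\Phi(e_1,\dots,e_N,e')=(\Phi_ie_i+G_ie')_{1\le i\le N}.$$
Every row of $\Phi$ has odd weight, so $\Phi\one=\one$. Every row also has weight at most $3b$.

Call $\Phi_i$ \emph{balanced} if it satisfies the conclusion of Lemma~\ref{hash}. By that lemma and the Chernoff bound, there is a constant $c>0$ such that the following hold with $\zeta=2^{-cb}$, for all $p\in[p_-,p_+]$. The matrix $\Phi_i$ is balanced with probability at least $1-\zeta$. Both $(2p)^b$ and $(1-p)^b$ are at most $\zeta$. Finally, if $\Phi_i$ is balanced, then it has rank $m$ and
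$$X_i(y):=2^m\Pr\nolimits_{e_i}(\Phi_ie_i=y)-(1-\zeta)\ge0\qquad\text{for all }y\in\F_2^m,$$
where $e_i$ has independent Bernoulli$(p)$ entries. If $\Phi_i$ is not balanced, put $X_i=0$.

When all $\Phi_i$ are balanced, $\Phi$ has rank $M$ and
\begin{equation}\label{expand}
2^MP_p(z)=\sum_{J\subseteq[N]}(1-\zeta)^{N-|J|}\ \Ex_{e'}\prod_{i\in J}X_i(z_i+G_ie').
\end{equation}
Let $d\ge1$ be a constant, to be chosen in Step 3. Write the right side as $S_p(z)+T_p(z)$, where $S_p$ collects the terms with $|J|\le d$. Note that $T_p(z)\ge0$ for every $z$.

\medskip
\emph{Step 1: the remainder is small at $\one$.} If $e_i\notin\{0,\one\}$, then $\Phi_ie_i$ is uniformly distributed. Treating the words $0$ and $\one$ separately, we get
$$\Ex_{\Phi_i}X_i(y)\le1+2^mp^b+2^m(1-p)^b\,1_{y=0}-(1-\zeta)^2\le3\zeta+2^m\zeta\,1_{y=0}.$$
Fix $e'$, of weight $xN$. The entries of $G_ie'$ are independent, and each equals $1$ with probability $(1-(1-2x)^{2b})/2\le1/2$. So $\Pr(\one+G_ie'=0)\le2^{-m}$, and therefore $\Ex_{\Phi_i,G_i}X_i(\one+G_ie')\le4\zeta$. By independence over $i$,
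\begin{equation}\label{tail}
\Ex\,T_p(\one)\le\sum_{k>d}(4N\zeta)^k\le(4N\zeta)^d .
\end{equation}

\emph{Step 2: the Fourier expansion.} Put $\rho=1-2p$. For balanced $\Phi_i$,
$$X_i(y)=\zeta+\sum_{\chi\ne0}\rho^{|\chi\Phi_i|}(-1)^{\chi\cdot y},$$
where $\chi$ runs over row vectors. Also $\Ex_{e'}(-1)^{\chi Ge'}=\rho^{|\chi G|}$ for $\chi\in\F_2^M$. Substituting in \eqref{expand} gives
\begin{equation}\label{fourier}
S_p(z)=\sum_{\chi\in\F_2^M}a_{k(\chi)}\,\rho^{|\chi\Phi|}(-1)^{\chi\cdot z}.
\end{equation}
Here $k(\chi)$ is the number of nonzero blocks of $\chi$, and $a_k=\Pr(\mathrm{Bin}(N-k,\zeta)\le d-k)$. Thus $0\le a_k\le1$, $a_1\ge1/2$, and $a_k=0$ for $k>d$. In particular, the terms with $|\chi|\ge2$ have total absolute value at most
$$U=\sum_{2\le|\chi|\le dm}(1-2p_-)^{|\chi G|}.$$

If $|\chi|=j\le dm$, then $\chi G$ is a sum of $2bj\le2db^2$ independent random unit vectors. Add them one at a time. Each raises the weight by one, except with conditional probability at most $2db^2/N=2d/b$, when it lowers the weight by one. Hence, for large $b$,
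$$\Ex\,(1-2p_-)^{|\chi G|}\le\Bigl(1-2p_-+\frac{2d}{b(1-2p_-)}\Bigr)^{2bj}\le\rho_*^{2bj}.$$
It follows that $\Ex\,U\le\sum_{j\ge2}(M\rho_*^{2b})^j\le2M^2\rho_*^{4b}=o(\gamma)$.

\medskip
\emph{Step 3: the vector $\one$ is least likely.} Choose a finite set $\Pi\subseteq[p_-,p_+]$ that contains $\delta$ and comes within $\gamma p_-/(32B)$ of every point of the interval. We can take $|\Pi|=2^{O(b)}$, with an implied constant independent of $d$. Now fix $d$ so large that $|\Pi|(4N\zeta)^d=o(\gamma)$. By \eqref{tail} and Markov's inequality, for large $b$ we can choose the matrices so that all $\Phi_i$ are balanced, $U\le\gamma/8$, and $T_p(\one)\le\gamma/4$ for all $p\in\Pi$.

Let $p\in\Pi$ and $z\ne\one$. Each term of \eqref{fourier} with $|\chi|=1$ has absolute value at least $\gamma/2$. All of them are negative at $\one$, and at least one is positive at $z$. Therefore
$$2^M\bigl(P_p(z)-P_p(\one)\bigr)\ge\gamma-2U-T_p(\one)\ge\gamma/2,\qquad2^MP_p(\one)\le2 .$$
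So $\ln(P_p(z)/P_p(\one))\ge\ln(1+\gamma/4)\ge\gamma/8$. On $[p_-,p_+]$, each function $\ln P_p(y)$ has derivative in $p$ of absolute value at most $B/p_-$. By the choice of $\Pi$, we get $P_p(z)>P_p(\one)$ on the whole interval. In view of \eqref{WP},
\begin{equation}\label{inside}
W_z>W_{\one}\ \text{ on }[\theta(p_-),\theta(p_+)],\qquad W_{\one}(\theta(\delta))\le2^{h(\delta)B-M+1}.
\end{equation}
The second inequality gives iii).

\medskip
\emph{Step 4: the other values of $\theta$.} Let $p\in\{p_-,p_+\}$ and $j=\lfloor pb\rfloor$. Take $e'=0$ and use that the $\Phi_i$ are balanced. Every $z\in\F_2^M$ is then seen to be the image of at least
$$\Bigl(2^{-m-1}\tbinom bj\Bigr)^N=2^{(h(p)+o(1))B-M}$$
words of weight $jN=(p+o(1))B$. This weight is below $\delta B$ for $p_-$ and above $\delta B$ for $p_+$. So $W_z(\theta)\to\infty$ as $\theta\to0$ and as $\theta\to\infty$, and the minimum is attained.

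Now let $p=p_-$ and $\theta\le\theta(p_-)$, or let $p=p_+$ and $\theta\ge\theta(p_+)$. In both cases $\theta^{jN-\delta B}\ge\theta(p)^{jN-\delta B}$. Since $h'(p)=-\log\theta(p)$,
$$\log W_z(\theta)\ge\bigl(h(p)+(\delta-p)h'(p)+o(1)\bigr)B-M>h(\delta)B-M+1,$$
by the strict concavity of $h$. Thus $W_z(\theta)>W_{\one}(\theta(\delta))$ for all $z$ and all such $\theta$. Taking $z=\one$ shows that $\theta_{\one}<\theta(p_+)<1$. For $z\ne\one$, combining this with \eqref{inside} gives $W_z(\theta)>2^{E(\one)}$ for every $\theta>0$. Evaluating at $\theta_z$ proves ii).
\end{proof}

\subsection{From the least likely coset to a small facet}

\begin{prop}\label{anticode}
There are integers $0\le r<n$ and a maximal $r$-anticode $A\subseteq Q_n$ such that
$$\frac{n-r}n\le\delta+\varepsilon,\qquad\dim A\le(1-h(\delta)+3\varepsilon)n,\qquad\omega(A)\le2^{4\varepsilon n}.$$
\end{prop}

\begin{proof}
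Fix $\Phi$ as in Proposition~\ref{block}. Put $\kappa=E(\one)$ and $\tau=\min_{z\ne\one}E(z)-\kappa>0$. Choose $0<a\le\varepsilon/3$ so small that
$$\theta_{\one}^{-2aB}\le2^{\varepsilon\tau/4},\qquad\theta(\delta)^{-3aB}\le2^{\varepsilon B}.$$
For a large integer $L$, let $n=BL$, $t=\lfloor(\delta+2a)n\rfloor$ and $r=n-t-1$. Then $n-r=t+1\le(\delta+3a)n$. Let $\Psi\colon Q_n\to(\F_2^M)^L$ apply $\Phi$ to each of $L$ blocks, and let $F=\ker\Psi=(\ker\Phi)^L$. Call $z=(z_1,\dots,z_L)$ \emph{remote} if $z_i\ne\one$ for at least $\varepsilon L$ indices $i$.

We first count light words. For remote $z$, let $S_z$ be the set of words in $\Psi^{-1}(z)$ of weight at most $(\delta+a)n$. Choose independent words $Y_i\in\Phi^{-1}(z_i)$ with
$$\Pr(Y_i=e)=2^{-E(z_i)}\theta_{z_i}^{|e|-\delta B}.$$
Since $W_{z_i}'(\theta_{z_i})=0$, we have $\Ex|Y_i|=\delta B$. The weight of $Y=(Y_1,\dots,Y_L)$ and the negative logarithm of its probability are sums of $L$ independent bounded variables. Their means are $\delta n$ and $\sum_iE(z_i)\ge(\kappa+\varepsilon\tau)L$. By Chebyshev's inequality, with probability at least $1/2$ both are within $L^{2/3}$ of their means. Hence, for large $L$ and all remote $z$,
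\begin{equation}\label{many}
|S_z|\ge2^{(\kappa+\varepsilon\tau)L-L^{2/3}-1}\ge2^{(\kappa+3\varepsilon\tau/4)L}.
\end{equation}
On the other hand, since $\theta_{\one}<1$, the number of words of weight at most $t$ in $\Psi^{-1}(\one)=\one+F$ is at most
\begin{equation}\label{few}
\theta_{\one}^{-(t-\delta n)}\,W_{\one}(\theta_{\one})^L\le2^{(\kappa+\varepsilon\tau/4)L}.
\end{equation}

Put $\beta=B-M-\kappa-3\varepsilon\tau/4$. This is positive, because $E(z)\le\log W_z(1)=B-M$ for all $z\in\F_2^M$. Let $A_0$ be spanned by $k=\lceil(\beta+\varepsilon\tau/4)L\rceil$ independent uniformly random elements of $F$. Each nontrivial linear combination of them is uniform in $F$. So by \eqref{few}, the probability that $\one+A_0$ is not deep is at most
$$2^k\,2^{(\kappa+\varepsilon\tau/4)L}\,2^{-(B-M)L}\le2^{1-\varepsilon\tau L/4}.$$

Translate each $S_z$ into $F$. By \eqref{many}, it has density at least $2^{-\beta L}$ there, and there are at most $2^{BL}$ of these sets. Apply Lemma~\ref{cover}. With probability tending to $1$, for every remote $z$, each word of $\Psi^{-1}(z)$ differs from a word of $S_z+A_0$ in at most $aL$ blocks. In that event, each coset of $A_0$ in $\Psi^{-1}(z)$ contains a word of weight at most $(\delta+a)n+aLB=(\delta+2a)n$, and so is not deep.

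We may therefore fix $A_0$ so that $\one+A_0$ is deep and no coset over a remote vector is deep. By $(\ast)$, $A_0$ is an $r$-anticode. Let $A$ be any maximal $r$-anticode containing it. Again by $(\ast)$, the set $\Psi(\one+A)$ contains no remote vector. There are at most $2^L2^{\varepsilon ML}\le2^{2\varepsilon n}$ non-remote vectors, so
$$\dim A\le\dim F+2\varepsilon n\le(1-h(\delta)+3\varepsilon)n .$$

Finally, $\omega(A)$ is the number of words of weight $t+1$ in $\one+A$. With $\theta=\theta(\delta)$, it follows that
$$\omega(A)\le\theta^{-(t+1-\delta n)}\sum_{z\text{ not remote}}\ \prod_{i=1}^LW_{z_i}(\theta).$$
The first factor is at most $2^{\varepsilon n}$. We have $W_{\one}(\theta)\le2^{\varepsilon B}$ and $\sum_{y\in\F_2^M}W_y(\theta)=2^{h(\delta)B}\le2^B$. Grouping the terms according to the set $\{i:z_i\ne\one\}$, we see that the sum is at most $2^L2^{\varepsilon BL}2^{\varepsilon BL}\le2^{3\varepsilon n}$.
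\end{proof}

\section{Connectivity and homology of $\VR(Q_n;r)$ at all scales}\label{mainsec}

We now combine the anticodes of Sections~\ref{near} and~\ref{codes} by taking products.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $n_0$ such that the following hold whenever $n\ge n_0$ and $0\le r<n$.
\begin{itemize}
\item[i)] $2^{n-1}/\Delta\le\eta(n,r)\le2^n/\Delta^{1-\varepsilon}$.
\item[ii)] For every real $x$ with $2^{n-1}/\Delta\le x\le2^r$, there is $k$ such that
$$2^{-\varepsilon n}x\le k+1\le2^{\varepsilon n}x\qquad\text{and}\qquad\widetilde H_k(\VR(Q_n;r))\ne0 .$$
\end{itemize}
\end{theorem}

\begin{proof}
The lower bound in i) is \eqref{BG}. Suppose that one of the other assertions fails along a sequence of pairs $(n,r)$ with $n\to\infty$. Put $D=n-r$, and pass to a subsequence on which $D/n\to\delta_0$. With $h_0=h(\min\{\delta_0,1/2\})$, we have $\log\Delta=(h_0+o(1))n$. We show that both assertions hold far enough along a further subsequence, which is a contradiction.

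\medskip
\emph{Case 1: $\delta_0>0$.} Fix $0<\varepsilon'<\varepsilon h_0/3$. Apply Proposition~\ref{anticode} with $\delta$ slightly below $\min\{\delta_0,1/2\}$ and with a sufficiently small error. We get a fixed maximal $r_1$-anticode $A_1\subseteq Q_{n_1}$ with
$$\frac{n_1-r_1}{n_1}<\min\{\delta_0,\tfrac12\},\qquad\dim A_1\le(1-h_0+\varepsilon')n_1,\qquad\omega(A_1)\le2^{\varepsilon'n_1}.$$
For large $n$ we have $r/n\le r_1/n_1$. So for $0\le j\le\lfloor r/r_1\rfloor$, the number $D-j(n_1-r_1)$ is nonnegative. Using that many zero coordinates, form
$$A^{(j)}=A_1^{\,j}\times Q_{r-jr_1}\times\{0\}\subseteq Q_n .$$
By Lemma~\ref{product}, this is a maximal $r$-anticode with $\omega(A^{(j)})\le2^{\varepsilon'n}$.

The dimension of $A^{(j)}$ equals $r$ for $j=0$, and it changes by at most $n_1$ when $j$ increases by one. For $j=\lfloor r/r_1\rfloor$ it is at most $(1-h_0+\varepsilon')n+n_1$. Applying Proposition~\ref{homology} to this last anticode proves i). For $x$ as in ii), we have $(1-h_0-o(1))n\le\log x\le r$. So some $j$ satisfies $|\dim A^{(j)}-\log x|\le2\varepsilon'n$. Proposition~\ref{homology} applied to $A^{(j)}$ proves ii).

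\medskip
\emph{Case 2: $\delta_0=0$.} Here $\Delta=2^{o(n)}$, so $x=2^{r-o(n)}$. The anticode $Q_r\times\{0\}$ has $\omega=1$ and gives homology in dimension $2^r-1$. This proves ii), and also i) when $D=1$. If $D\ge2$ is constant along a subsequence, then i) follows from Theorem~\ref{fixed}.

It remains to consider $D\to\infty$. Fix $t\ge1$ with $1/(t+1)<\varepsilon$. Put $j=\lfloor D/(t+1)\rfloor$ and $n_1=\lfloor(n-t)/j\rfloor$. Then $n_1\ge n/D$ for large $n$, and $n/D\to\infty$. Theorem~\ref{fixed} gives a maximal $(n_1-t-1)$-anticode in $Q_{n_1}$ of codimension at least $t\log n_1-O_t(1)$. Take the product of $j$ copies of it, $D-j(t+1)\le t$ zero coordinates, and the full cube on the remaining coordinates. This is a maximal $r$-anticode in $Q_n$ of codimension at least
$$j\bigl(t\log(n/D)-O_t(1)\bigr)=\Bigl(\frac t{t+1}-o(1)\Bigr)D\log(n/D).$$
Since $\log\Delta\le D\log(en/D)=(1+o(1))D\log(n/D)$, Proposition~\ref{homology} gives i).
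\end{proof}

\begin{cor}\label{phase}
Fix $0<\alpha<1$ and put $r=\lfloor\alpha n\rfloor$. Let $\lambda(\alpha)=0$ for $\alpha\le1/2$, and $\lambda(\alpha)=1-h(\alpha)$ for $\alpha\ge1/2$. Then
$$\lim_{n\to\infty}\frac1n\log\eta(n,r)=\lambda(\alpha).$$
Moreover, integers $k_n$ with $k_n+1=2^{(\beta+o(1))n}$ and $\widetilde H_{k_n}(\VR(Q_n;r))\ne0$ exist for all large $n$ if and only if $\lambda(\alpha)\le\beta\le\alpha$.
\end{cor}

\begin{proof}
We have $\log(2^n/\Delta)=(\lambda(\alpha)+o(1))n$. So Theorem~\ref{main} gives everything except the necessity of $\beta\le\alpha$. That follows from \cite[Theorem D(b)]{Sel26}: for $n>r\ge2$, the complex $\VR(Q_n;r)$ is homotopy equivalent to a CW complex of dimension at most $2^{r+1}-5$.
\end{proof}

The result quoted in this proof is from a preprint, and it rests on a preprint of Gao and Zhao. We use it only for the implication $\beta\le\alpha$.

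The proof of Theorem~\ref{main} also estimates the size $s(n;r)$ of the smallest facet, a quantity considered in \cite{BFW24}. Every vertex outside a facet is at distance more than $r$ from some vertex of it. Hence, uniformly in $r<n$,
$$2^n/(\Delta+1)\le s(n;r)\le2^n/\Delta^{1-o(1)}.$$

\section{Finer estimates}\label{questions}

Our results locate the homology but do not determine the homotopy types. At proportional scales they also leave a factor $2^{o(n)}$ undetermined. By Proposition~\ref{homology}, a maximal $r$-anticode of dimension $n-\log\Delta+O(\log n)$ would settle the following question.

\begin{ques}
Is there a constant $C$ such that $\eta(n,r)\le n^C\,2^n/\Delta$ for all $n\ge2$ and $r<n$?
\end{ques}

At the scale $n-2$, the two bounds in Theorem~\ref{codim2} differ by a factor of at most $2+o(1)$.

\begin{ques}
Is $\eta(n,n-2)=(1+o(1))2^n/n$? More generally, does $n^t2^{-n}\eta(n,n-t-1)$ converge for each fixed $t$?
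\end{ques}

Lemma~\ref{euler} gives only an interval containing a nonzero homology group, so individual dimensions remain out of reach.

\begin{ques}
For fixed $1/2<\alpha<1$, does $\VR(Q_n;\lfloor\alpha n\rfloor)$ have homology in every dimension between $2^{(1-h(\alpha)+o(1))n}$ and $2^{(\alpha-o(1))n}$?
\end{ques}

\appendix
\section{Two lemmas on random subspaces}\label{app}

The first lemma is an $\ell_\infty$ bound for linear hashing, of the type proved by Dhar and Dvir \cite{DD22}. We include a short proof using the exponential potential of \cite{GHSZ02}; see also \cite{JKZ25}.

\begin{lemma}\label{hash}
Let $0<p_0<1/2$ and $0<R<h(p_0)$. There is $c_0>0$ such that the following holds for large $b$ and $m=\lfloor Rb\rfloor$. Choose uniformly an $m\times b$ binary matrix with all rows of odd weight. With probability at least $1-2^{-c_0b}$, for every integer $j\in[p_0b,b/2]$, every vector of $\F_2^m$ is the image of at least $(1-2^{-c_0b})2^{-m}\binom bj$ words of weight $j$.
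\end{lemma}

\begin{proof}
Let $k=b-m$, and choose $v_1,\dots,v_k\in\F_2^b$ independently and uniformly. Fix $j$, let $f_0$ be the indicator function of the words of weight $j$, and put $f_i(x)=f_{i-1}(x)+f_{i-1}(x+v_i)$. The average of $f_k$ is $\mu=2^{-m}\binom bj$, which is exponentially large in $b$, uniformly in $j$.

For $s>0$, let $\psi_i=\ln\Ex_xe^{-sf_i(x)}$. Averaging over $v_i$ gives $\Ex_{v_i}e^{\psi_i}=e^{2\psi_{i-1}}$. By Jensen's inequality,
$$\Ex\,\psi_k\le2^k\psi_0\le-\mu(1-e^{-s})\le-\mu s+\mu s^2/2 .$$
Also $\psi_k\ge-s\min f_k-b\ln2$. Taking $s=\sqrt{b/\mu}$, we get $\Ex(\mu-\min f_k)\le2\sqrt{b\mu}$. The variable $\mu-\min f_k$ is nonnegative, so Markov's inequality gives
$$\Pr\bigl(\min f_k<(1-\mu^{-1/4})\mu\bigr)\le2\sqrt b\,\mu^{-1/4}.$$
We take a union bound over $j$. When the $v_i$ are linearly independent, $f_k(x)$ counts the words of weight $j$ in the coset of their span through $x$.

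Except with exponentially small probability, $\one,v_1,\dots,v_k$ are linearly independent, and the random matrix has rank $m$. Conditioned on these events, the span of the $v_i$ and the kernel of the matrix are both uniform among the $k$-dimensional subspaces not containing $\one$. So the estimate transfers to the matrix.
\end{proof}

The second lemma adds random generators one at a time, as in the classical construction of linear covering codes \cite{CHLL97}. Since we need it for exponentially many sets at once, we also use concentration of measure. We use Talagrand's inequality \cite{Tal95} in the following form: two subsets of a product of $L$ probability spaces that are at Hamming distance at least $u$ have measures whose product is at most $e^{-u^2/(4L)}$.

\begin{lemma}\label{cover}
Fix $a,\beta,\beta',B>0$ and an $\F_2$-vector space $C$ with $|C|\le2^B$. Let $\mathcal S$ be a family of at most $2^{BL}$ subsets of $F=C^L$, each of density at least $2^{-\beta L}$. Let $A_0$ be spanned by $k=\lceil(\beta+\beta')L\rceil$ independent uniformly random elements of $F$. Then, with probability tending to $1$ as $L\to\infty$, for all $S\in\mathcal S$, every element of $F$ differs from an element of $S+A_0$ in at most $aL$ coordinates.
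\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k$ be the generators, and fix $S\in\mathcal S$. Let $S_i=S+\langle v_1,\dots,v_i\rangle$. Let $U_i$ be the set of elements that differ from every element of $S_i$ in more than $aL$ coordinates. Write $\sigma_i$ and $u_i$ for the densities of $S_i$ and $U_i$. Then
$$S_{i+1}=S_i\cup(S_i+v_{i+1}),\qquad U_{i+1}=U_i\cap(U_i+v_{i+1}).$$
So, given $v_1,\dots,v_i$, the nonnegative variables $2\sigma_i-\sigma_{i+1}$ and $u_{i+1}$ have means $\sigma_i^2$ and $u_i^2$. Put $c=a^2/8$. By Talagrand's inequality, $\sigma_i\ge2^{-cL}$ implies $u_i\le2^{-cL}$.

Say that step $i+1$ \emph{fails} if one of the following holds:
\begin{itemize}
\item[1)] $\sigma_i<2^{-cL}$ and $\sigma_{i+1}<(2-1/L)\sigma_i$;
\item[2)] $\sigma_i\ge2^{-cL}$ and $u_{i+1}>2^{-cL/2}u_i$.
\end{itemize}
By Markov's inequality, for large $L$ each step fails with conditional probability at most $2^{-cL/2}$. Let $J=\lceil4(B+1)/c\rceil$. The probability of at least $J$ failures is at most $(k2^{-cL/2})^J\le2^{-(B+1)L}$. So, with probability at least $1-2^{-L}$, every $S\in\mathcal S$ has fewer than $J$ failures.

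In that event, $\sigma_i$ reaches $2^{-cL}$ after at most $\beta L+O(1)$ steps. After $O(1)$ further steps, $u_i<2^{-BL}\le1/|F|$, so $U_i$ is empty. For large $L$, this takes fewer than $k$ steps.
\end{proof}

\end{document}
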